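# Breaking the Multiplicative Barrier for Superimposed Non-Linear Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of an $s$-sparse vector $x_0\in\mathbb R^n$ from superpositions of $M$ Gaussian measurements, each distorted by an unknown function. Genzel and Jung showed that $O(s\max\{M,\log(2n/s)\})$ observations suffice and asked whether an efficient method can reach an additive rate. We give a fast algorithm that recovers the source and the node gains from
$$O\Big(s\log(2n/s)+M+s\sqrt{M\log(1+n/s^2)}\Big)$$
observations, with no further assumptions. If only the source is wanted, the term $M$ can be dropped. We also determine the minimax rates of both tasks. Finally, we show that the square-root term is necessary for polynomial-time methods, up to logarithms, under the hypergraph planted clique conjecture. In particular, no such method attains the additive rate, even if its constant may depend arbitrarily on the signal-to-noise ratio.

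**Key words.** Superimposed non-linear measurements, blind recovery, sparse rank-one matrices, minimax rates, average-case reductions

## 1 Introduction

Suppose that $M$ nodes sense the same $s$-sparse unit vector $x_0\in\mathbb R^n$ and transmit at the same time. The receiver observes
$$y_i=\sum_{j=1}^M f_j(\langle a_i^j,x_0\rangle)+e_i,\qquad i=1,\dots,m,\tag{1.1}$$
where the $a_i^j$ are independent standard Gaussian vectors, the $f_j$ are unknown, and $e_i$ is noise. The effective gain of node $j$ is $\mu_j=\mathbb E[f_j(g)g]$ with $g\sim\mathcal N(0,1)$.

Genzel and Jung [GJ20, Thm. 2.6] proved that the Group-Lasso estimates $x_0\mu^T$ once
$$m\gtrsim s\cdot\max\{M,\log(2n/s)\}.\tag{1.2}$$
This matrix has only about $s+M$ degrees of freedom, and they left the additive rate as an open problem [GJ20, Sec. 5]. We address three questions.

- **(Q1)** How far below (1.2) can an efficient method go?
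- **(Q2)** Can the source be recovered from fewer observations than there are nodes?
- **(Q3)** Can the additive rate be attained in polynomial time?

### 1.1 Algorithmic Approaches

Put $A_i=[a_i^1\cdots a_i^M]\in\mathbb R^{n\times M}$ and
$$r=\min\{s^2,n\},\qquad k=s\log\tfrac{2n}{s},\qquad q=s^2\log\big(1+\tfrac n{s^2}\big).$$
Let $T(h)$ keep the $s$ entries of $h$ of largest magnitude and normalize the result, with $T(0)$ any $s$-sparse unit vector. Define
$$H(X)=X+\frac1m\sum_{i=1}^m\big(y_i-\langle A_i,X\rangle\big)A_i,\qquad B=H(0).$$

**Algorithm 1.1 (Screening Method).**

1. Keep the $r$ rows of $B$ of largest norm. Let $\hat u\in\mathbb R^M$ be the leading right singular vector of this submatrix.
2. Starting from $X_0=0$, iterate
$$w_{\ell+1}=T\big(H(X_\ell)\hat u\big),\qquad X_{\ell+1}=w_{\ell+1}w_{\ell+1}^TH(X_\ell).$$

The first step does not try to identify the support. It only discards enough noise for a spectral method to work. Our second method also applies when there are too few observations to estimate $\mu$.

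**Algorithm 1.2 (Correlation Method).**

1. Compute $B$ on each half of the sample, obtaining $B_1$ and $B_2$. Set $W=B_1B_2^T$.
2. If $M\le q$, let $w=w_{10}$ from Algorithm 1.1. Otherwise maximize $\langle W,Q\rangle$ over
$$\mathcal Q=\Big\{Q\succeq0:\ \operatorname{tr}Q=1,\ \sum_{l,l'}|Q_{ll'}|\le s\Big\},$$
and obtain $w$ by applying $T$ to the leading eigenvector of the maximizer.
3. Output $\hat x=T(Ww)$.

### 1.2 Main Contributions

For constant accuracy and signal-to-noise ratio, we obtain the following sampling rates.

| Target | Unlimited computation | Polynomial time |
|---|---|---|
| $x_0$ and $\mu$ | $k+M$ | $k+M+\sqrt{Mq}$ |
| $x_0$ alone | $k+\sqrt{Mk}$ | $k+\sqrt{Mq}$ |

The upper bounds are Theorems 2.2 and 2.4. The rates with unlimited computation are minimax optimal (Theorem 3.1). The polynomial-time rates are optimal up to logarithms, in the conditional sense of Theorem 3.3 and Corollary 3.4. For example, if $s=M=\sqrt n$, the rate $s^2$ in (1.2) drops to $s^{3/2}$, and the exponent $3/2$ is conditionally best possible.

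### 1.3 Related Literature

For linear $f_j$, the task is to sense a row-sparse rank-one matrix. Combinations of convex norms need order $\min\{sM,n+M\}$ measurements [OJFEH15]. The closest algorithmic work is [LWB18]. It reaches the additive rate up to logarithms if $x_0$ has a dominant entry, or if the initialization searches over all supports; see also [GKS19]. Our screening step is its thresholding initialization, with $r$ rows in place of $s$. Additive rates are also known for specially nested designs [BR16]. The difficulty of combining sparsity and low rank is discussed in [FGJR20, CMR26]. For a common non-linearity and no sparsity, see [CG19]. We know of no earlier efficient guarantee for arbitrary sparse sources that improves polynomially on $\min\{sM,n+M\}$, even in the linear case.

Treating a non-linearity as uncorrelated noise follows [PV16, PVY17, GJ20]. The upper bound $k+M$ with unlimited computation is essentially contained in [PVY17, LWB18].

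The shape of the term $\sqrt{Mq}$ is familiar from sparse PCA. There, diagonal thresholding [JL09] gives $s\sqrt{M\log n}$, and the logarithm was improved in [KNV15, DM16, dKNS20, Nov23]. The relaxation $\mathcal Q$ is due to [dEJL07].

Our hardness proof belongs to the line of reductions begun in [BR13]. It borrows rejection kernels from [MW15, BBH18], and from [BB20] the devices of guessing a few clique vertices and of completing a covariance by added noise. Reductions to mixtures of regressions and to even link functions appear in [BB20, LBP25]. The new ingredient is a feedback construction of the design (Proposition 5.5), which allows the signal-to-noise ratio to decay arbitrarily slowly.

### 1.4 Outline and Notation

Section 2 contains the recovery guarantees, Section 3 the lower bounds, and Section 4 the remaining questions. Proofs follow in Section 5 and the appendix.

The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to numerical constants. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The rows of $E$ indexed by $I$ form $E_I$, and
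$$\|E\|_{(s)}=\max_{|I|\le2s}\|E_I\|.$$
Note that $q\asymp r\log(en/r)$ and $s\lesssim k\lesssim q\le sk$.

We use nets, Bernstein's inequality and Gaussian concentration as in [Ver18]. We also use the bounds [LM00]
$$\mathbb P[\chi^2_p\ge p+2\sqrt{pt}+2t]\le e^{-t},\qquad \mathbb P[\chi^2_p\le p-2\sqrt{pt}]\le e^{-t}.\tag{1.3}$$

## 2 Main Results

Our guarantees do not need the fusion rule to be a sum.

**Model 2.1.** Let $x_0$ be an $s$-sparse unit vector, let $A\in\mathbb R^{n\times M}$ be standard Gaussian, and put $g=A^Tx_0$. Let $y=F(g,e)$, where $F$ is unknown and $e$ is independent of $A$. Define
$$\mu=\mathbb E[yg],\qquad \tau=\|y-\langle\mu,g\rangle\|_{\psi_2}<\infty,\qquad \Lambda=1+\tau^2/\|\mu\|^2,$$
with $\Lambda=\infty$ if $\mu=0$. We observe $m$ independent copies $(A_i,y_i)$ of $(A,y)$.

In the model of [GJ20], the summands of (1.1) are centered and $\|e\|_{\psi_2}\le\nu$. Hoeffding's inequality then gives $\tau^2\lesssim M\sigma_{\rm Lift}^2+\nu^2$, where $\sigma_{\rm Lift}^2=\frac1M\sum_j\|f_j(g_j)-\mu_jg_j\|_{\psi_2}^2$.

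### 2.1 Recovery via the Screening Method

**Theorem 2.2.** *Assume Model 2.1 and let $m\ge C\Phi$, where*
$$\Phi=k+M+\sqrt{Mq}.$$
*With probability at least $1-\exp(-5\min\{s,M\})$, all iterates of Algorithm 1.1 satisfy*
$$\|X_\ell-x_0\mu^T\|_F\le2^{-\ell}\|\mu\|+C\tau\sqrt{\Phi/m}.\tag{2.1}$$
*If $m\ge C\Lambda\Phi$, then with the same probability*
$$\|X_\ell-x_0\mu^T\|_F\le2^{-\ell}\|\mu\|+C\tau\sqrt{(k+M)/m}.\tag{2.2}$$

For $\delta\in(0,1]$ and $m\gtrsim\delta^{-2}\Phi$, the limiting error divided by $\sqrt M$ is at most $C(\sigma_{\rm Lift}^2+\nu^2/M)^{1/2}\delta$. This is the error bound of [GJ20, Thm. 2.6], with (1.2) replaced by $\Phi$. We always have $\Phi\lesssim\min\{sM+k,\,n+M\}$.

**Remark 2.3.** The only tuning parameter is $s$, and an iteration costs $O(mnM)$ operations. For noiseless linear observations, the iterates converge to $x_0\mu^T$ exactly. The stated confidence is weaker than the $1-5e^{-c\delta^2m}$ of [GJ20]. However, the gain over (1.2) is at most a factor $\min\{s,M\}$, so our failure probability vanishes whenever the gain is unbounded.

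### 2.2 Recovery via the Correlation Method

**Theorem 2.4.** *Assume Model 2.1 and let $m\ge C\Lambda(k+\sqrt{Mq})$. With probability at least $0.9$, Algorithm 1.2 satisfies*
$$\sin\angle(\hat x,x_0)\lesssim\sqrt{\frac{\Lambda k}{m}}+\frac{\Lambda\sqrt{Mk}}{m}.\tag{2.3}$$
*If $w$ is instead chosen to maximize $w^TWw$ over $s$-sparse unit vectors, then $m\ge C\Lambda(k+\sqrt{Mk})$ suffices.*

Thus a large uncalibrated network needs a number of observations that grows only like the square root of its size.

## 3 Lower Bounds

All lower bounds already hold for linear $f_j$.

### 3.1 Statistical Limits

**Theorem 3.1.** *Let $y=\langle A,x_0\mu^T\rangle+e$ with $e\sim\mathcal N(0,1)$. Let $n\ge C$, $2\le s\le n$, $0<\theta\le1$ and $0<\delta\le c$. Consider estimators that succeed with probability at least $2/3$ for all $s$-sparse unit vectors $x_0$ and all $\mu$ with $\|\mu\|^2\ge\theta$.*

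1. *Achieving $\|\hat X-x_0\mu^T\|_F\le\delta\|\mu\|$ requires $\theta m\gtrsim\delta^{-2}(k+M)$.*
2. *Achieving $\sin\angle(\hat x,x_0)\le\delta$ requires $\theta m\gtrsim\delta^{-2}k+\delta^{-1}\sqrt{Mk}$.*

Since $\Lambda\lesssim1/\theta$ on this class, both (2.2) and (2.3) are minimax optimal.

### 3.2 Computational Limits

**Conjecture 3.2 ($\mathrm{HPC}_p$).** Let $\kappa=o(\sqrt N)$. Consider a random $p$-uniform hypergraph on $N$ vertices with edge probability $1/2$, with or without a clique planted on $\kappa$ random vertices. No polynomial-time test distinguishes the two cases with error probabilities summing to at most $1/2$ for all large $N$.

For $p=2$, this is the usual planted clique conjecture. The hypergraph version appears in [ZX18, LZ20] for $\kappa\le N^{1/2-\epsilon}$, and in a partite form in [BB20] for $\kappa=o(\sqrt N)$. Algorithms may be randomized and may depend on the parameter sequences. As is customary, they may use real arithmetic and sample Gaussians.

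Consider the model
$$y=\langle A,x_0\mu^T\rangle+\sqrt{1-\theta}\,e,\qquad\|\mu\|^2=\theta,\qquad e\sim\mathcal N(0,1).\tag{3.1}$$
Here $\Lambda\asymp1/\theta$. An algorithm *weakly recovers* the source if, for all large $n$ and all admissible $x_0,\mu$, it outputs a unit vector with $|\langle\hat x,x_0\rangle|\ge1/2$ with probability at least $2/3$.

**Theorem 3.3.** *Let $s=\lceil n^\alpha\rceil$ and $M=\lceil n^\beta\rceil$ with rational $\alpha\in(0,1]$ and $\beta>0$. Let $1/\theta$ be polynomially bounded in $n$, and suppose that*
$$\theta m\le\sqrt{Mr}/\log^4n.$$
*In each of the following cases, no polynomial-time algorithm weakly recovers the source in (3.1).*

1. *$\theta\to0$, however slowly, and $\mathrm{HPC}_p$ holds for every $p$.*
2. *$\theta=1$, $6\alpha\le\beta\le2-2\alpha$, and $\mathrm{HPC}_2$ holds.*

Part 1 matches the term $\Lambda\sqrt{Mq}$ up to logarithms, for all exponents. Part 2 covers a smaller range, but it concerns noiseless data and uses only the ordinary planted clique conjecture.

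**Corollary 3.4.** *Assume $\mathrm{HPC}_p$ for every $p$, and let $s,M$ be as above with*
$$\max\{0,2\alpha-1\}<\beta<\min\{2\alpha,1\}.\tag{3.2}$$
*For any function $\varphi$ and any constant $C$, no polynomial-time algorithm weakly recovers the source from $\varphi(\theta)(s+M)\log^Cn$ observations for every fixed $\theta\in(0,1]$. The algorithm may be given $\theta$, but its running time must be bounded by a single polynomial in the input size.*

Outside (3.2) we have $\Phi\lesssim(s+M)\log n$. Hence, under the conjecture and up to logarithms, the additive rate is efficiently attainable exactly when (3.2) fails.

## 4 Conclusion and Outlook

The product $sM$ in (1.2) can be replaced, up to logarithms, by $s+M+\sqrt M\min\{s,\sqrt n\}$. Conditionally, no efficient method with a guarantee at all noise levels does better.

We have not proved hardness in the range (3.2) at one prescribed noise level, such as $\theta=1$, nor from $\mathrm{HPC}_2$ alone. Our upper bounds use rotation invariance, so the sub-Gaussian designs of [GJ20, Sec. 3] also remain open.

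## 5 Proofs of the Main Results

### 5.1 Proof of Theorem 2.2

Put $X^\natural=x_0\mu^T$. In this subsection, "with high probability" means with failure probability at most $\exp(-10\min\{s,M\})$, which can be arranged each time by enlarging constants. We intersect fewer than twenty such events.

**Lemma 5.1.** *Let $m\ge k+M$. With high probability, every $X=wv^T$ with $s$-sparse $w$ satisfies*
$$\|H(X)-X^\natural\|_{(s)}\lesssim\sqrt{(k+M)/m}\,\big(\|X-X^\natural\|_F+\tau\big).$$

*Proof.* Let $\Delta=X-X^\natural$ and $z_i=y_i-\langle A_i,X^\natural\rangle$. Then
$$H(X)-X^\natural=\Big(\Delta-\frac1m\sum_i\langle A_i,\Delta\rangle A_i\Big)+\frac1m\sum_iz_iA_i.$$
We have $\mathbb E[zA]=0$, because $\mathbb E[zg]=0$ and $(I-x_0x_0^T)A$ is centered and independent of $z$.

For unit vectors $a,a',b,b'$, with $a,a'$ being $2s$-sparse, consider
$$\frac1m\sum_i(a^TA_ib)(a'^TA_ib')-\langle a,a'\rangle\langle b,b'\rangle\qquad\text{and}\qquad\frac1m\sum_iz_i\,a^TA_ib.$$
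These are averages of centered variables with sub-exponential norms $O(1)$ and $O(\tau)$. By multilinearity, it suffices to bound them on $1/8$-nets for each choice of supports. There are $e^{C(k+M)}$ points in total, so Bernstein's inequality gives the uniform bounds $C\sqrt{(k+M)/m}$ and $C\tau\sqrt{(k+M)/m}$. Finally, $\Delta$ has rank at most two and its left singular vectors are $2s$-sparse. Expanding $\Delta$ in its singular value decomposition proves the claim. ∎

**Lemma 5.2.** *For $t\in\mathbb R$ and $h\in\mathbb R^n$,*
$$|t|\sin\angle\big(T(tx_0+h),x_0\big)\le2\|h\|_{(s)}.\tag{5.1}$$
*Moreover, let $u$ be a unit vector, $H=X^\natural+E$ and $w=T(Hu)$. Then $\|ww^TH-X^\natural\|_F$ is at most $\|\mu\|+\|E\|_{(s)}$. It is at most $5\|E\|_{(s)}$ if $|\langle u,\mu\rangle|\ge\|\mu\|/2$.*

*Proof.* Let $h'$ be the best $s$-term approximation of $tx_0+h$, and let $I$ be the union of the supports of $h'$ and $x_0$. Then $h'$ is at least as close to $(tx_0+h)_I$ as $tx_0$ is. Hence $\|h'-tx_0\|\le2\|h_I\|$, which gives (5.1). Next,
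$$\|ww^TH-X^\natural\|_F\le\|\mu\|\sin\angle(w,x_0)+\|E\|_{(s)}.$$
Bound the sine either by $1$ or by (5.1) with $t=\langle u,\mu\rangle$ and $h=Eu$. ∎

The next lemma is the source of the improved rate. Its point is that selecting rows by their norms does not bias their directions.

**Lemma 5.3.** *Let $S\supset\operatorname{supp}x_0$ with $|S|=s$. Let $Y=x_0v^T+G$, where $G$ is standard Gaussian and $v$ is a function of $G_S$. Let $\hat u$ result from applying Step 1 of Algorithm 1.1 to $Y$. With high probability, $\|v\|^2\ge C\Phi$ implies $|\langle\hat u,v\rangle|\ge0.9\|v\|$.*

*Proof.* Let $J$ be the set of selected rows, $D=S\setminus J$ and $\lambda=\|v\|$. With high probability, $\|G_S\|\lesssim\sqrt{s+M}\lesssim\sqrt\Phi$.

*Step 1: Little signal is discarded.* We claim that
$$\lambda^2\|(x_0)_D\|^2\lesssim\lambda\sqrt\Phi+\Phi.\tag{5.2}$$
We may assume $D\ne\emptyset$, so that $r=s^2<n$. Put $L=\log(en/r)$. By (1.3) and union bounds, with high probability,
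$$\|G_I\|_F^2-|I|M\ge-Cs\sqrt M\quad\text{for all }I\subset S,$$
$$\|G_I\|_F^2-|I|M\le Cr(\sqrt{ML}+L)\quad\text{for all }|I|\le r.$$
No row in $D$ is longer than a row in $J\setminus S$. Also $|D|/|J\setminus S|=|D|/(r-s+|D|)\le s/r$. Comparing averages gives
$$\|Y_D\|_F^2-|D|M\le Cs(\sqrt{ML}+L)\lesssim\Phi.$$
The left side is at least $\lambda^2\|(x_0)_D\|^2-2\lambda\|G_S\|-Cs\sqrt M$. This proves (5.2).

*Step 2: The retained noise is nearly isotropic.* Write row $j\notin S$ as $\rho_j\omega_j^T$ with $\|\omega_j\|=1$. Condition on $G_S$ and on all $\rho_j$. This determines $J$, while the $\omega_j$ remain independent and uniform on the sphere.

Set $R=2M+4\log(2n/s)$. For a unit vector $u$, the variable $\langle\omega_j,u\rangle^2$ has sub-exponential norm $O(1/M)$. Bernstein's inequality and a net therefore give, with high probability,
$$\Big\|\sum_{j\in J\setminus S}\min\{\rho_j^2,R\}\Big(\omega_j\omega_j^T-\frac IM\Big)\Big\|\lesssim\frac RM\big(\sqrt{rM}+M\big)\lesssim\Phi.$$
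The last step uses $r\lesssim q$ and $\sqrt r\le s$. For the truncated parts, we have unconditionally
$$\mathbb E e^{(\rho_j^2-R)_+/4}\le1+e^{-R/4}2^{M/2}\le1+s/n.$$
Hence $\sum_{j\notin S}(\rho_j^2-R)_+\lesssim s$ with high probability.

*Step 3: Conclusion.* Adding the rows in $J\cap S$, we obtain for some scalar $b$ that
$$Y_J^TY_J=\|(x_0)_J\|^2vv^T+bI+E,\qquad\|E\|\lesssim\lambda\sqrt\Phi+\Phi.$$
If $\lambda^2\ge C\Phi$, then $\|(x_0)_J\|^2\ge1/2$ by (5.2). Comparing the quadratic form at $\hat u$ and at $v/\lambda$ gives $\langle\hat u,v\rangle^2\ge\lambda^2-4\|E\|\ge0.81\lambda^2$. ∎

*Proof of Theorem 2.2.* Let $P=I-x_0x_0^T$. The matrices $PA_i$ are independent of all $(g_i,y_i)$. On an enlarged probability space, we can therefore write
$$B=x_0\tilde\mu^T+\eta PG,\qquad\tilde\mu=\frac1m\sum_iy_ig_i,\qquad\eta^2=\frac1{m^2}\sum_iy_i^2,\tag{5.3}$$
where $G$ is standard Gaussian and independent of $(\tilde\mu,\eta)$. Thus $B/\eta=x_0v^T+G$ with $\eta v=\tilde\mu-\eta G^Tx_0$. Given $(\tilde\mu,\eta)$, the vector $v$ is a function of $G_S$.

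Write $d_\ell=\|X_\ell-X^\natural\|_F$, so that $d_0=\|\mu\|$. Suppose first that $m\ge C_1\Lambda\Phi$ for a large constant $C_1$. With high probability, $\eta^2\lesssim\Lambda\|\mu\|^2/m$ and $\|G^Tx_0\|\lesssim\sqrt M$. Lemma 5.1 with $X=0$ bounds $\|\tilde\mu-\mu\|\le\|B-X^\natural\|_{(s)}$. Together these give $\eta>0$ and
$$\|\eta v-\mu\|\le0.1\|\mu\|,\qquad\|v\|^2\gtrsim m/\Lambda.$$
Lemma 5.3 now yields $|\langle\hat u,\mu\rangle|\ge(0.81-0.1)\|\mu\|$. By Lemmas 5.1 and 5.2,
$$d_{\ell+1}\le\tfrac12d_\ell+C\tau\sqrt{(k+M)/m}.$$
This proves (2.2), and also (2.1) in this case.

If instead $2C_1\Phi\le m<C_1\Lambda\Phi$, then $\|\mu\|^2\le2C_1\tau^2\Phi/m$. The same two lemmas give
$$d_{\ell+1}\le\|\mu\|+\tfrac12d_\ell+C\tau\sqrt{\Phi/m},$$
which proves (2.1). ∎

### 5.2 Proof of Theorem 2.4

For a set $\mathcal K$ of matrices, put $\|E\|_{\mathcal K}=\sup_{Q\in\mathcal K}|\langle E,Q\rangle|$. Let $\mathcal R$ consist of the matrices $ab^T$ with $2s$-sparse unit vectors $a,b$. The following lemma is proved in Appendix A.1.

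**Lemma 5.4.** *Let $h\in\mathbb R^n$ and $G_1,G_2\in\mathbb R^{n\times M}$ be independent and standard Gaussian. For $(\mathcal K,p)=(\mathcal R,k)$ and for $(\mathcal K,p)=(\mathcal Q,q)$,*
$$\mathbb E\|x_0h^T\|_{\mathcal K}\lesssim\sqrt p,\qquad\mathbb E\|G_1G_2^T\|_{\mathcal K}\lesssim\sqrt{Mp}+p.$$

*Proof of Theorem 2.4.* Rescale so that $\|\mu\|=1$, and put $\gamma=\Lambda/m$. Applying (5.3) to both halves gives $W=tx_0x_0^T+E$, where $t=\langle\tilde\mu_1,\tilde\mu_2\rangle$ and
$$E=\eta_2x_0(PG_2\tilde\mu_1)^T+\eta_1(PG_1\tilde\mu_2)x_0^T+\eta_1\eta_2PG_1G_2^TP.$$
For unit vectors $u$, we have $\mathbb E[y^2\langle g,u\rangle^2]\lesssim\Lambda$. Hence $\operatorname{Cov}(\tilde\mu_j)\preceq C\gamma I$, and
$$\mathbb E(t-1)^2\lesssim\gamma+M\gamma^2,\qquad\mathbb E\|\tilde\mu_j\|^2\lesssim1+M\gamma,\qquad\mathbb E\eta_j^2\lesssim\gamma.$$
By Jensen's inequality, deleting the projections $P$ can only increase the expected seminorms. Lemma 5.4 and Markov's inequality show that, with probability at least $0.95$, we have $t\ge1/2$ and
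$$\|E\|_{\mathcal K}\lesssim\sqrt{\gamma p}+\gamma(\sqrt{Mp}+p)\tag{5.4}$$
for both pairs $(\mathcal K,p)$.

We claim that $|\langle w,x_0\rangle|\ge1/2$.

- If $M\le q$, then $\Phi\lesssim k+\sqrt{Mq}$. The claim follows from (2.2), because $\sin\angle(w_\ell,x_0)\le d_\ell$.
- If $M>q$, then (5.4) makes $\|E\|_{\mathcal Q}$ a small constant. Since $x_0x_0^T\in\mathcal Q$, the maximizer satisfies $x_0^T\hat Qx_0\ge1-4\|E\|_{\mathcal Q}$. Its leading eigenvector thus has squared correlation at least $1-8\|E\|_{\mathcal Q}$ with $x_0$, and (5.1) gives the claim.
- For the exhaustive variant, the same comparison gives $\langle w,x_0\rangle^2\ge1-4\|E\|_{\mathcal R}$.

Finally, $Ww=t\langle w,x_0\rangle x_0+Ew$. By (5.1), $\sin\angle(\hat x,x_0)\le8\|E\|_{\mathcal R}$, and (5.4) gives (2.3). ∎

### 5.3 Proof of Theorem 3.1

We use Fano's inequality and the Varshamov–Gilbert bound [Tsy09]. Take $e^{ck}$ unit vectors $w\perp e_1$ that are $(s-1)$-sparse and separated by a constant. With $\epsilon=C\delta$, the vectors $\sqrt{1-\epsilon^2}\,e_1+\epsilon w$ are $s$-sparse. Their pairwise distances are $O(\delta)$, and the sines of their pairwise angles exceed $2\delta$.

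For a fixed $\mu$ with $\|\mu\|^2=\theta$, the pairwise Kullback–Leibler divergences are $O(m\theta\delta^2)$. Thus both tasks require $\theta m\gtrsim\delta^{-2}k$. Next, fix $x_0$ and let $\mu$ range over a packing of a ball of radius $C\delta\sqrt\theta$ around a vector of norm $2\sqrt\theta$. The same argument gives $\theta m\gtrsim\delta^{-2}M$ in Part 1.

For the last term, draw $\mu\sim\mathcal N(0,C\theta I/M)$, so that $\|\mu\|^2\ge\theta$ with probability at least $0.99$. Let $Z_x\in\mathbb R^{m\times M}$ have rows $x^TA_i$. Given the design and the source $x$, the observations are centered Gaussian with covariance $\Sigma_x=I+(C\theta/M)Z_xZ_x^T$. The symmetrized divergence between two such laws is
$$\tfrac12\operatorname{tr}\big[\Sigma_x^{-1}(\Sigma_x-\Sigma_{x'})\Sigma_{x'}^{-1}(\Sigma_x-\Sigma_{x'})\big]\le\tfrac12\|\Sigma_x-\Sigma_{x'}\|_F^2.$$
Each entry of $Z_xZ_x^T-Z_{x'}Z_{x'}^T$ is a sum of $M$ independent centered terms of variance at most $4(1-\langle x,x'\rangle^2)$. The expected divergence is therefore $O(\theta^2m^2\delta^2/M)$. Fano's inequality gives $\theta m\gtrsim\delta^{-1}\sqrt{Mk}$. ∎

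### 5.4 Proofs of Theorem 3.3 and Corollary 3.4

We need a *rejection kernel*. Given $h\in\mathbb R^m$ with $\|h\|\le c$, it maps a uniform sign to $\mathcal N(0,I)$. It maps the sign $+1$ to a law within total variation $e^{-c/\|h\|^2}$ of $\mathcal N(h,I)$.

To construct it, let $P_+$ be $\mathcal N(h,I)$ conditioned on the half-space where its likelihood ratio against $\mathcal N(0,I)$ is at most $3/2$. The excluded mass is at most $e^{-c/\|h\|^2}\le1/4$. Hence $P_-=2\mathcal N(0,I)-P_+$ is a probability measure. On input $\pm1$, draw from $P_\pm$ by rejection sampling. Each trial succeeds with probability $1/2$, so a polynomial cutoff has a negligible effect. If $\|h\|>c$, output a standard Gaussian.

Given the responses, the relevant design entries of a regression model have shifted means and are also negatively correlated. The kernel supplies the means. We obtain the correlations by feeding earlier entries back into later ones.

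**Proposition 5.5.** *Let $\mathcal S\subset[d]$ be an unknown set of known size $K$. Let $(\Omega_{jl})_{j,l\in[d]}$ equal $1$ on $\mathcal S\times\mathcal S$ and consist of independent uniform signs elsewhere. Suppose that*
$$\theta\le\tfrac12,\qquad K\ge32\theta\sqrt d,\qquad\varepsilon:=\theta m/K\le c.$$
*Let $\mathsf P$ be the law of $(y,a_1,\dots,a_d)$, where $a_1,\dots,a_d,e$ are independent standard Gaussian vectors in $\mathbb R^m$ and*
$$y=\xi\sum_{j\in\mathcal S}a_j+\sqrt{1-\theta}\,e,\qquad\xi=\sqrt{\theta/K}.$$
*From $\Omega$, one can sample in time $\operatorname{poly}(d,m)$ a law within total variation $C(\sqrt\varepsilon+Ke^{-c/\varepsilon}+Ke^{-m})$ of $\mathsf P$.*

*Proof.* Relabel $[d]$ by a uniformly random permutation, which is undone at the end. We condition on it for now.

*Step 1: The target in sequential form.* Put
$$t_j=|\mathcal S\cap[j-1]|,\qquad v_j=1-\theta t_j/K,\qquad y_{(j)}=y-\xi\sum_{l\in\mathcal S,\,l<j}a_l.$$
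Under $\mathsf P$, the vector $y$ is standard Gaussian. Given $y,a_1,\dots,a_{j-1}$, the vector $a_j$ is standard Gaussian if $j\notin\mathcal S$. If $j\in\mathcal S$, its law is
$$\mathcal N\big(\xi y_{(j)}/v_j,\ \sigma_j^2I\big),\qquad\sigma_j^2=1-\xi^2/v_j.\tag{5.5}$$

*Step 2: The sampler.* Draw $y\sim\mathcal N(0,I)$. For $j=1,\dots,d$, set
$$\bar v_j=1-\theta\,\frac{j-1}d,\qquad F=\sqrt{\frac\pi2}\,\frac{\xi^2}{\bar v_j}\,[a_1\cdots a_{j-1}],$$
and replace $F$ by $0$ if $\|F\|>1/2$. Obtain $\gamma$ by applying the kernel to $\Omega_{jj}$ with $h=\sqrt2\,\xi y/\bar v_j$. For $l<j$, let $\omega_l=\Omega_{jl}|g_l|$. Output
$$a_j=\gamma/\sqrt2-F\omega+\big(\tfrac12I-FF^T\big)^{1/2}g',$$
where $g_l$ and $g'$ are fresh standard Gaussians.

Step $j$ uses only row $j$ of $\Omega$. If $j\notin\mathcal S$, then $\gamma$ and $\omega$ are independent standard Gaussian vectors. In that case $a_j$ has exactly the required conditional law.

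*Step 3: The indices in $\mathcal S$.* Call the history before step $j$ *good* if
$$\|y\|,\ \|y_{(j)}\|\le3\sqrt m,\qquad\|[a_l]_{l<j}\|\le3(\sqrt d+\sqrt m),\qquad\|[a_l]_{l\in\mathcal S,\,l<j}\|\le3(\sqrt K+\sqrt m).$$
Under $\mathsf P$, all histories are good except with probability $CKe^{-m}$. On a good history, our assumptions ensure that $F$ is not replaced by $0$ and that $\|h\|^2\lesssim\varepsilon$.

Fix $j\in\mathcal S$ and a good history. Replace $\gamma$ by an exact $\mathcal N(h,I)$ vector, at a cost of $e^{-c/\varepsilon}$ in total variation. Let $U$ consist of the columns of $F$ indexed by $\mathcal S$, and put $\zeta_l=|g_l|-\sqrt{2/\pi}$ for these indices. Then
$$a_j=\xi y_{(j)}/\bar v_j+Z,\qquad Z=-U\zeta+\Sigma^{1/2}g'',\qquad\Sigma=I-UU^T\succeq\tfrac34I,$$
where $g''$ is standard Gaussian and independent of $\zeta$.

Put $V=U^T\Sigma^{-1}U$, so that $\|V\|\le1/3$. Gaussian concentration gives $\mathbb Ee^{t\zeta_l}\le e^{t^2/2}$. Let $\zeta'$ be an independent copy of $\zeta$. Bounding the divergence by $\log(1+\chi^2)$, we get
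$$\mathrm{KL}\big(Z\,\|\,\mathcal N(0,\Sigma)\big)\le\log\mathbb Ee^{\zeta^TV\zeta'}\le-\tfrac12\log\det(I-V^2)\lesssim\|U^TU\|_F^2.$$
The middle inequality replaces $\zeta$ and $\zeta'$ in turn by standard Gaussian vectors.

The vector $Z$ is centered with covariance $\Sigma'=I-\frac2\pi UU^T$. For every positive definite $\Gamma$,
$$\mathrm{KL}\big(Z\,\|\,\mathcal N(0,\Gamma)\big)=\mathrm{KL}\big(Z\,\|\,\mathcal N(0,\Sigma')\big)+\mathrm{KL}\big(\mathcal N(0,\Sigma')\,\|\,\mathcal N(0,\Gamma)\big).$$
Apply this with $\Gamma=\Sigma$ and with $\Gamma=\sigma_j^2I$, and add the contribution of the means. The divergence of the law of $a_j$ from (5.5) is then at most a constant times
$$\|U^TU\|_F^2+m\xi^4+\varepsilon\Big(\frac{t_j}K-\frac{j-1}d\Big)^2.\tag{5.6}$$

*Step 4: Summation.* On a good history,
$$\|U^TU\|_F^2\le\min\{m,K\}\|U\|^4\lesssim\xi^8mK(m+K).$$
Summed over $j\in\mathcal S$, the first two terms of (5.6) therefore contribute $O(\varepsilon)$.

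For the third term, average over the permutation. Given $j\in\mathcal S$, the count $t_j$ is hypergeometric. Its variance is at most $K$, and its mean is within $1$ of $K(j-1)/d$. So the third term also contributes $O(\varepsilon)$ in expectation.

Let $\mathsf Q$ be the law of the sampler. Let $\mathsf Q'$ use the idealized step on good histories and the transition of $\mathsf P$ on all others. The chain rule and Pinsker's inequality give $\mathbb E\,d_{\rm TV}(\mathsf Q',\mathsf P)\lesssim\sqrt\varepsilon$. Coupling $\mathsf Q$ and $\mathsf Q'$ until the first bad history gives
$$d_{\rm TV}(\mathsf Q,\mathsf Q')\le Ke^{-c/\varepsilon}+\mathsf P[\text{some history is bad}]+d_{\rm TV}(\mathsf Q',\mathsf P).$$
The triangle inequality completes the proof. ∎

*Proof of Theorem 3.3.* Constants may now depend on $\alpha$ and $\beta$. Since surplus observations can be discarded, assume $m=\lfloor\sqrt{Mr}/(\theta\log^4n)\rfloor$. We turn a recovery algorithm into a test for a planted clique.

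*Part 1.* Choose an integer $D$ such that $h_1=D\min\{2\alpha,1\}$ and $h_2=D\beta$ are positive integers, and put $h=h_1+h_2$. We are given a $3h$-uniform hypergraph on $N'$ vertices. With $N=\lfloor N'/(h+1)\rfloor$, split the vertices into parts $V_1,\dots,V_h$ of size $N$ and a remainder $V_0$. Take
$$n=N^D,\qquad d=N^h\asymp Mr,\qquad\kappa=\Big\lceil\sqrt N\max\{\sqrt\theta,1/\log n\}^{1/h}\Big\rceil=o(\sqrt{N'}).$$
Identify $[d]$ with $V_1\times\dots\times V_h$. Regard this set as the positions of a matrix whose rows are indexed by the first $h_1$ coordinates and whose columns are indexed by the others.

Enumerate all $K\le d$ and all choices of distinct vertices $o_i^1,o_i^2,o_i^3\in V_0$ for $i\le h$. There are polynomially many choices. For $u,v\in V_1\times\dots\times V_h$, form the union over $i$ of the triples
$$\{u_i,v_i,o_i^1\}\ \text{ if }u_i<v_i,\qquad\{u_i,v_i,o_i^2\}\ \text{ if }u_i>v_i,\qquad\{u_i,o_i^1,o_i^2\}\ \text{ if }u_i=v_i.$$
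Set $\Omega_{uv}=1$ if this union is an edge, and $\Omega_{uv}=-1$ otherwise. For a row index $u$, define a test sign $\Omega'_u$ in the same way from
$$\bigcup_{i\le h_1}\{u_i,o_i^1,o_i^3\}\ \cup\ \bigcup_{i>h_1}\{o_i^1,o_i^2,o_i^3\}.$$
All the sets used for $\Omega$ and $\Omega'$ are distinct.

If $K$ satisfies the hypotheses of Proposition 5.5, run its sampler on $\Omega$. Arrange the $i$-th coordinates of the vectors $a_j$ as a matrix, and pad it with fresh Gaussians to obtain $A_i\in\mathbb R^{n\times M}$. Pad $\Omega'$ with zeros. Run the recovery algorithm, and declare "planted" if $|\langle\Omega',\hat x\rangle|\ge\log n$ for some choice.

Without a clique, $\Omega'$ is independent of $\hat x$ for each choice. By Hoeffding's inequality and a union bound, the test errs with probability $o(1)$.

With a clique, every part contains $\asymp\kappa$ clique vertices with probability $1-o(1)$. Let $\mathcal S=\mathcal S_1\times\mathcal S_2$ be the set of positions all of whose coordinates lie in the clique. Consider a choice in which all $o_i^j$ lie in the clique and $K=|\mathcal S|$. Then $\Omega$ has the law required by Proposition 5.5, and
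$$K\asymp\sqrt d\max\{\sqrt\theta,1/\log n\}.$$
Hence $K/(\theta\sqrt d)\to\infty$ and $\varepsilon\lesssim\log^{-3}n$. The sample is therefore within total variation $o(1)$ of (3.1), with
$$x_0=\mathbf 1_{\mathcal S_1}/\sqrt{|\mathcal S_1|},\qquad\mu=\sqrt\theta\,\mathbf 1_{\mathcal S_2}/\sqrt{|\mathcal S_2|}.$$
For large $N$, we have $N^{1/3}\le|\mathcal S_1|\le N^{h_1/2}\le s$.

The signs $\Omega'$ equal $1$ on $\mathcal S_1$. On the other rows they are uniform and independent of $\hat x$. Thus
$$\langle\Omega',\hat x\rangle=\sqrt{|\mathcal S_1|}\,\langle x_0,\hat x\rangle+O_{\mathbb P}(1).$$
The test declares "planted" with probability at least $2/3-o(1)$, contradicting $\mathrm{HPC}_{3h}$.

*Part 2.* Given a graph on $N$ vertices, take the largest $n$ with $M\le N/3$, and let $\kappa=\lceil\sqrt M/\log n\rceil$. Choose $\lfloor n^{\alpha+\beta/2}\rfloor\le\min\{n,M\}$ vertices as rows and $M$ other vertices as columns. With probability $1-o(1)$, a planted clique meets them in sets of sizes
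$$|\mathcal S_1|\asymp s/\log n,\qquad|\mathcal S_2|\asymp\sqrt M/\log n,$$
and it contains a further vertex. Enumerate $K=|\mathcal S_1||\mathcal S_2|$ and this further vertex. Its edges to the rows serve as $\Omega'$.

Draw $y\sim\mathcal N(0,I_m)$ and apply the kernel with $h=y/\sqrt K$ to the sign of each row–column pair. Since $r=s^2$ here, we have $m/K\lesssim\log^{-2}n$, and the total error of the kernels is $o(1)$. Pad with Gaussian rows and multiply all matrices on the right by one Haar orthogonal matrix.

In the planted case, this produces $A_i=y_ix_0\mu^T+G_i$, where $\mu$ is uniform on the sphere and the $G_i$ are standard Gaussian. The components $(I-x_0x_0^T)A_i$ have the correct law and are independent of the rest. Given $y$, the matrix with rows $x_0^TA_i$ is $y\mu^T+G$. In the noiseless model with uniform $\mu$, it is $y\mu^T+G(I-\mu\mu^T)$.

Since $\beta\ge6\alpha$, we have $m^3=o(M^2)$. By Lemma A.1, these two laws are at distance $o(1)$. The test from Part 1 now contradicts $\mathrm{HPC}_2$. ∎

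*Proof of Corollary 3.4.* Under (3.2), $\sqrt{Mr}$ exceeds $s+M$ by a power of $n$. The supposed algorithm would therefore succeed with $m=\lfloor\sqrt{Mr}/\log^4n\rfloor$ and $\theta=1/j$ for all $n\ge n_j$, where we may take $n_1<n_2<\cdots$. Set $\theta=1/j$ for $n_j\le n<n_{j+1}$. This contradicts Part 1 of Theorem 3.3. ∎

## A Appendix

### A.1 Proof of Lemma 5.4 (Gaussian Bounds)

For $\mathcal R$, the first bound is the standard estimate $\mathbb E\|h\|_{(s)}\lesssim\sqrt k$. Given $G_2$, each $a^TG_1G_2^Tb$ is Gaussian with standard deviation at most $\|G_2\|_{(s)}$. A net argument gives
$$\mathbb E\|G_1G_2^T\|_{\mathcal R}\lesssim\sqrt k\,\mathbb E\|G_2\|_{(s)}\lesssim\sqrt k(\sqrt M+\sqrt k).$$

Now consider $\mathcal Q$. If $r=n$, then $q\asymp n$, and both bounds follow in the same way from $\|\cdot\|_{\mathcal Q}\le\|\cdot\|$. So let $r=s^2<n$.

For $Q\in\mathcal Q$, we have $\|Qx_0\|\le1$ and $\|Qx_0\|_1\le s$. Splitting off the $r$ largest entries of $h$ gives $|\langle h,Qx_0\rangle|\le2\max_{|I|=r}\|h_I\|$. The expectation of the right side is $O(\sqrt q)$.

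For the second bound, let $L=\lceil n/s^2\rceil\ge2$, so that $q\asymp s^2\log L$. Adding Gaussian rows if necessary, assume $n=Ls^2$. Split $G_1G_2^T$ into $L^2$ blocks $W_{ab}$ of size $s^2\times s^2$. On such blocks, define
$$\|W\|_\diamond=\inf\Big\{s\max_{l,l'}|W'_{ll'}|+L\|W''\|:\ W=W'+W''\Big\}.$$
The spectral norm of an $L\times L$ block matrix is at most $L$ times the largest norm of a block. Hence $\|G_1G_2^T\|_{\mathcal Q}\le2\max_{a,b}\|W_{ab}\|_\diamond$.

Let $\Gamma$ be a standard Gaussian block. Split its entries at magnitude $C\sqrt{\log L}$, so that the entries of the large part have $L^4$-norm at most $1/L$. By Latała's theorem [Lat05], a $p\times p$ matrix with i.i.d. centered entries has expected spectral norm at most $C\sqrt p$ times their $L^4$-norm. Therefore $\mathbb E\|\Gamma\|_\diamond\lesssim s\sqrt{\log L}$.

Let $\sigma$ be the largest spectral norm among the $L$ row blocks of $G_2$. Then $\mathbb E\sigma\lesssim\sqrt M+\sqrt q$. Given $G_2$, each $W_{ab}$ is centered Gaussian with covariance at most $\sigma^2I$. By Jensen's inequality, its expected norm is at most $\sigma\,\mathbb E\|\Gamma\|_\diamond$. Since $\|\cdot\|_\diamond\le s\|\cdot\|_F$, Gaussian concentration gives
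$$\mathbb E\Big[\max_{a,b}\|W_{ab}\|_\diamond\,\Big|\,G_2\Big]\lesssim\sigma s\sqrt{\log L}.$$
Taking expectations proves the claim. ∎

### A.2 Comparison of Two Gaussian Mixtures

**Lemma A.1.** *Let $G\in\mathbb R^{m\times M}$ be standard Gaussian, and let $\mu$ be an independent uniform unit vector. Let $m\ge2$ and $m^3=o(M^2)$. Uniformly over $\|y\|^2\le9m$, the laws of $y\mu^T+G$ and $y\mu^T+G(I-\mu\mu^T)$ are at total variation distance $o(1)$.*

*Proof.* Rotate so that $y=\lambda e_m$. Both laws are invariant under right rotations, so it suffices to compare the Cholesky factors of the Gram matrices.

By Bartlett's decomposition, the first $m-1$ rows of these factors have independent entries. Their laws differ only on the diagonal, where the squares are $\chi^2_{M-i+1}$ and $\chi^2_{M-i}$, respectively. Each such pair has squared Hellinger distance $O(1/M)$. The total is $O(m/M)$.

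In both models, the last row $(w,\sqrt\rho)$ is independent of the earlier rows. In the second model, $w\sim\mathcal N(0,I_{m-1})$ and $\rho\sim\lambda^2+\chi^2_{M-m}$ are independent.

In the first model, let $t$ be the norm of the projection of $\mu$ onto the span of the first $m-1$ rows, so that $\mathbb Et^2\le m/M$. Given $t$, the variables $w$ and $\rho$ are independent, with
$$w\sim\lambda t\omega+\mathcal N(0,I_{m-1}),\qquad\rho\sim\big(\lambda\sqrt{1-t^2}+g\big)^2+\chi^2_{M-m}.$$
Here $\omega$ is a uniform unit vector and $g\sim\mathcal N(0,1)$.

The $\chi^2$-divergence of this $w$ from the standard Gaussian is
$$\mathbb E_{\omega,\omega'}e^{\lambda^2t^2\langle\omega,\omega'\rangle}-1\le e^{\lambda^4t^4/(2m-2)}-1=O_{\mathbb P}(m^3/M^2).$$
The two versions of $\rho$ differ by an independent shift of size $O_{\mathbb P}(m^2/M+\sqrt m)=o_{\mathbb P}(\sqrt M)$. The density of $\chi^2_{M-m}$ is unimodal with maximum $O(M^{-1/2})$, so this shift costs $o(1)$ in total variation. ∎

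## References

- [BB20] M. Brennan, G. Bresler. Reducibility and statistical-computational gaps from secret leakage. COLT, 2020. arXiv:2005.08099.
- [BBH18] M. Brennan, G. Bresler, W. Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. COLT, 2018.
- [BR13] Q. Berthet, P. Rigollet. Complexity theoretic lower bounds for sparse principal component detection. COLT, 2013.
- [BR16] S. Bahmani, J. Romberg. Near-optimal estimation of simultaneously sparse and low-rank matrices from nested linear measurements. *Inf. Inference*, 2016.
- [CG19] Y. Cao, Q. Gu. Tight sample complexity of learning one-hidden-layer convolutional neural networks. NeurIPS, 2019.
- [CMR26] H.-H. Chou, J. Maly, H. Rauhut. Compressive sensing – introduction and relations to deep learning. arXiv:2608.24211.
- [dEJL07] A. d'Aspremont, L. El Ghaoui, M. Jordan, G. Lanckriet. A direct formulation for sparse PCA using semidefinite programming. *SIAM Rev.*, 2007.
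- [dKNS20] T. d'Orsi, P. Kothari, G. Novikov, D. Steurer. Sparse PCA: algorithms, adversarial perturbations and certificates. FOCS, 2020.
- [DM16] Y. Deshpande, A. Montanari. Sparse PCA via covariance thresholding. *J. Mach. Learn. Res.*, 2016.
- [FGJR20] S. Foucart, R. Gribonval, L. Jacques, H. Rauhut. Jointly low-rank and bisparse recovery: questions and partial answers. *Anal. Appl.*, 2020.
- [GJ20] M. Genzel, P. Jung. Recovering structured data from superimposed non-linear measurements. *IEEE Trans. Inf. Theory*, 2020. arXiv:1708.07451.
- [GKS19] J. Geppert, F. Krahmer, D. Stöger. Sparse power factorization: balancing peakiness and sample complexity. *Adv. Comput. Math.*, 2019.
- [JL09] I. Johnstone, A. Lu. On consistency and sparsity for principal components analysis in high dimensions. *J. Amer. Statist. Assoc.*, 2009.
- [KNV15] R. Krauthgamer, B. Nadler, D. Vilenchik. Do semidefinite relaxations solve sparse PCA up to the information limit? *Ann. Statist.*, 2015.
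- [Lat05] R. Latała. Some estimates of norms of random matrices. *Proc. Amer. Math. Soc.*, 2005.
- [LBP25] M. Lou, G. Bresler, A. Pananjady. Efficient reductions from a Gaussian source with applications to statistical-computational tradeoffs. arXiv:2510.07250.
- [LM00] B. Laurent, P. Massart. Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.*, 2000.
- [LWB18] K. Lee, Y. Wu, Y. Bresler. Near-optimal compressed sensing of a class of sparse low-rank matrices via sparse power factorization. *IEEE Trans. Inf. Theory*, 2018.
- [LZ20] Y. Luo, A. Zhang. Open problem: average-case hardness of hypergraphic planted clique detection. COLT, 2020.
- [MW15] Z. Ma, Y. Wu. Computational barriers in minimax submatrix detection. *Ann. Statist.*, 2015.
- [Nov23] G. Novikov. Sparse PCA beyond covariance thresholding. COLT, 2023.
- [OJFEH15] S. Oymak, A. Jalali, M. Fazel, Y. Eldar, B. Hassibi. Simultaneously structured models with application to sparse and low-rank matrices. *IEEE Trans. Inf. Theory*, 2015.
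- [PV16] Y. Plan, R. Vershynin. The generalized Lasso with non-linear observations. *IEEE Trans. Inf. Theory*, 2016.
- [PVY17] Y. Plan, R. Vershynin, E. Yudovina. High-dimensional estimation with geometric constraints. *Inf. Inference*, 2017.
- [Tsy09] A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
- [Ver18] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
- [ZX18] A. Zhang, D. Xia. Tensor SVD: statistical and computational limits. *IEEE Trans. Inf. Theory*, 2018.
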